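\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rank}{rank}
\newcommand{\LP}{\mathit{LP}}
\newcommand{\Opt}{\mathit{Opt}}
\newcommand{\MR}{\textsc{Mult Rec}}

\begin{document}

\title{Multistage recoverable spanning trees and matroid bases:\\
a doubly logarithmic approximation and superconstant hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the recoverable spanning tree problem, and its matroid version, over $T$ stages instead of two. A basis of a matroid of rank~$r$ is chosen in each stage, and every exchanged element incurs the same penalty. The two-stage problem is polynomially solvable. For more stages, Gupta, Talwar and Wieder (2014) obtained logarithmic approximation ratios and left open both the existence of a sublogarithmic ratio and any hardness result. We answer both questions. A deterministic combinatorial algorithm with ratio $O(\log\log\min\{r,T\})$ is first constructed for all matroids. We then prove that a ratio of $\Omega(\log\log\log T)$ is NP-hard to achieve for transversal matroids, so no constant ratio is possible in general unless P$=$NP. For spanning trees the problem is APX-hard already with three stages. Finally, the algorithm is applied to the multistage recoverable robust problem with interval costs and a recovery budget.
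\end{abstract}

\section{Introduction}

Take a connected undirected graph $G=(V,E)$ with $n$ vertices, and denote by $\Phi$ the family of its spanning trees. In the \emph{recoverable spanning tree problem}, a tree is built under first stage costs $c^1$, and at most $k$ of its edges may be replaced when second stage costs $c^2$ come into force:
\begin{equation}
\textsc{Rec ST}:\;\min\left\{c^1(X)+c^2(Y)\,:\,X,Y\in\Phi,\ |Y\setminus X|\le k\right\}.
\label{recst}
\end{equation}
Here $c(X)=\sum_{e\in X}c_e$. Hradovich, Kasperski and Zieli\'nski~\cite{HKZa} solved~(\ref{recst}) in strongly polynomial time. Their algorithm moves the bound on $|Y\setminus X|$ into the objective with a multiplier~$\theta$, and solves the penalized problem exactly. This also solves the recoverable robust problem~\cite{LLMS09} with interval costs. Polynomial algorithms are known for arbitrary matroids as well~\cite{HKZb,LPT22}.

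A network is seldom modified only once. Suppose that we are given $T\ge2$ stages, a nonnegative cost vector $c^t$ for each stage~$t$, and a penalty $\theta>0$ per exchange. From now on $\Phi$ is the family of bases of a matroid of rank $r\ge1$ on~$E$. Spanning trees form a special case with $r=n-1$. The \emph{multistage recoverable problem} is
\begin{equation}
\MR:\;\min_{X_1,\dots,X_T\in\Phi}\ \sum_{t=1}^Tc^t(X_t)+\theta\sum_{t=2}^T|X_t\setminus X_{t-1}|.
\label{mr}
\end{equation}
We call the first sum the \emph{holding cost}. Replacing the penalty by a recovery budget gives
\begin{equation}
\MR(k):\;\min\left\{\sum_{t=1}^Tc^t(X_t)\,:\,X_1,\dots,X_T\in\Phi,\ \sum_{t=2}^T|X_t\setminus X_{t-1}|\le k\right\}.
\label{mrk}
\end{equation}
For $T=2$, problem~(\ref{mrk}) is \textsc{Rec ST} and~(\ref{mr}) is its Lagrangian relaxation, up to an additive constant.

Let us summarize what is known for larger~$T$. Gupta, Talwar and Wieder~\cite{GTW14} introduced~(\ref{mr}) under the name \emph{multistage matroid maintenance}, allowing each element to have its own acquisition cost. They obtained the ratio $O(\log T)$ in general and $O(\log r)$ for equal acquisition costs. They also proved that a logarithmic ratio is best possible, even for spanning trees, when the acquisition costs are in $\{0,1\}$. That proof needs elements that can be acquired for free, so it does not apply when all exchanges count equally, as they do in recoverable optimization. The conclusions of~\cite{GTW14} single out this case as open: neither a sublogarithmic approximation nor any hardness result was known for it. We are not aware of later progress on either question. Online versions are treated in~\cite{GTW14,BCN14}. The objective in~\cite{GTW14} also charges for the first basis, which adds the constant $\theta r$ to~(\ref{mr}). Our approximation and hardness results hold with or without this term.

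We show that \MR{} is exponentially better approximable than the problem with unequal acquisition costs, and yet has no constant ratio. We construct a combinatorial algorithm whose ratio, measured against the natural linear relaxation, is $O(\log\log\min\{r,T\})$. For spanning trees this gives $O(\log\log n)$, whatever the number of stages. On the negative side, for transversal matroids and every large fixed~$T$, a ratio of $\Omega(\log\log\log T)$ is NP-hard to achieve, and the relaxation has an integrality gap of that order. For spanning trees we prove the weaker statement that three stages already make the problem APX-hard.

Several ingredients have earlier sources. Grouping stages so that holding an element costs about one exchange, and passing lazily from spanning sets to bases, are ideas from~\cite{GTW14}. Recursive splitting of time was used for dynamic spanning trees by Eppstein~\cite{E94}. We also use the weight-balancing rule of Mehlhorn~\cite{M75} and the greedy analysis of Wolsey~\cite{W82}. Paying a little in advance to shrink a later repair exponentially is similar in spirit to the $\varepsilon$-net construction in~\cite{AES10}.

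Section~\ref{sec:alg} presents the algorithm and Section~\ref{sec:hard} the lower bounds. Section~\ref{sec:rob} turns to $\MR(k)$ and its robust version.

\section{The multistage recoverable problem}
\label{sec:alg}

We assume that the matroid is given by an independence oracle, and we scale the costs so that $\theta=1$. For $A\subseteq E$, let $\cl(A)$ be its closure and let $\dfc(A)=r-\rank(A)$ be its \emph{deficiency}. Let $P$ be the convex hull of the incidence vectors of the bases. Each $x\in P$ has $x(E)=r$ and $x(\cl(A))\le\rank(A)$, so
\begin{equation}
\dfc(A)\le x(E\setminus\cl(A))\le x(E\setminus A).
\label{span}
\end{equation}
Write $z^+=\max\{z,0\}$. The linear relaxation of~(\ref{mr}) is
\begin{equation}
\LP=\min_{x^1,\dots,x^T\in P}\ \sum_{t=1}^Tc^t\cdot x^t+\sum_{s=2}^T\delta_s,
\qquad \delta_s=\sum_{e\in E}(x^s_e-x^{s-1}_e)^+ .
\label{lp}
\end{equation}
Fix an optimal solution $x^1,\dots,x^T$. It is needed only in the analysis. Since all the vectors $x^t$ have the same sum, also $\delta_s=\sum_{e}(x^{s-1}_e-x^s_e)^+$.

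For an interval of stages $J=[a,b]$, define
\[
c_J(e)=\sum_{t\in J}c^t_e,\qquad L(J)=\{e\in E\,:\,c_J(e)\le1\}.
\]
An element of $L(J)$ can be held throughout $J$ for the price of one exchange. Note that $J'\subseteq J$ implies $L(J)\subseteq L(J')$.

\begin{lem}
\label{llocal}
For every interval $J=[a,b]$,
\[
\dfc(L(J))\le\sum_{e\in E}x^a_e\min\{1,c_J(e)\}\le\sum_{t\in J}c^t\cdot x^t+\sum_{a<s\le b}\delta_s.
\]
\end{lem}
\begin{proof}
The first inequality follows from~(\ref{span}). For the second, let $\mu_e=\min_{t\in J}x^t_e$. Then
\[
x^a_e\min\{1,c_J(e)\}\le\mu_ec_J(e)+(x^a_e-\mu_e)\le\sum_{t\in J}c^t_ex^t_e+\sum_{a<s\le b}(x^{s-1}_e-x^s_e)^+,
\]
and it remains to sum over~$e$.
\end{proof}

A \emph{hierarchy} is a binary tree whose nodes are intervals of stages. Its root is $[1,T]$, its leaves are the single stages, and the two children of an internal node partition it. For $s=2,\dots,T$, let $J_s$ be the smallest node containing both $s-1$ and~$s$. Every internal node equals $J_s$ for exactly one~$s$.

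Here is the plan. In stage $t$ we build a basis greedily, preferring elements that lie in $L(J)$ for large nodes $J\ni t$. Between stages $s-1$ and $s$ only the part of the basis outside $L(J_s)$ changes, which takes at most $\dfc(L(J_s))$ exchanges. By the next lemma these numbers add up to a logarithmic multiple of $\LP$. We then reduce them by renting some elements and placing them at the front of the order. Put
\[
h=\min\{\log_2r+3,\ \lceil\log_2T\rceil\}\ge1.
\]

\begin{lem}
\label{lhier}
A hierarchy with $\sum_{s=2}^T\dfc(L(J_s))\le2h\cdot\LP$ can be found in polynomial time.
\end{lem}
\begin{proof}
The hierarchy minimizing this sum is found by dynamic programming, using $W([a,a])=0$ and
\[
W([a,b])=\dfc(L([a,b]))+\min_{a<s\le b}\big(W([a,s-1])+W([s,b])\big).
\]
So it suffices to show that a good hierarchy exists. Let $\omega_s=\delta_s+c^{s-1}\cdot x^{s-1}+c^s\cdot x^s$. Then $\sum_s\omega_s\le2\LP$. Call $s$ \emph{interior} to $J=[a,b]$ if $a<s\le b$, and let $\omega(J)$ be the sum of $\omega_s$ over these~$s$. By Lemma~\ref{llocal}, $\dfc(L(J))\le\omega(J)$ whenever $a<b$.

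If every node is split in the middle, then each $s$ is interior to at most $\lceil\log_2T\rceil$ nodes. This gives the bound $2\lceil\log_2T\rceil\LP$.

Alternatively, split each node $J$ at a weighted median of its interior indices, so that both children have weight at most $\omega(J)/2$. A deficiency is an integer between $0$ and~$r$. Hence every internal node satisfies
\[
\dfc(L(J))\le\omega(J)f(\omega(J)),\qquad
f(w)=\begin{cases}0&\text{if }w<1,\\ \min\{1,r/w\}&\text{if }w\ge1.\end{cases}
\]
The nodes to which a fixed $s$ is interior form a chain, along which the weight at least halves at each step. At most $\log_2r+1$ of them have weight in $[1,r]$. Over those of weight greater than $r$, the values of $f$ sum to at most~$2$. Thus $\omega_s$ is counted with a total coefficient of at most $\log_2r+3$, which gives the bound $2(\log_2r+3)\LP$.
\end{proof}

Fix the hierarchy of Lemma~\ref{lhier}. A \emph{rental} is a pair $(e,I)$ of an element $e$ and an arbitrary interval $I=[a,b]$. Its \emph{price} is $c_I(e)$, plus one if $a>1$, plus one if $b<T$. For a set $S$ of rentals, let $\pi(S)$ be the total price, and let $S_t$ be the set of elements rented in stage~$t$. Then
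\begin{equation}
\sum_{t=1}^Tc^t(S_t)+\sum_{s=2}^T|S_s\triangle S_{s-1}|\le\pi(S).
\label{price}
\end{equation}
Define the potential
\[
\Psi(S)=\sum_{s=2}^T\psi_s,\qquad\psi_s=\dfc\big(S_s\cup L(J_s)\big).
\]

\begin{lem}
\label{lrent}
A set $S$ of rentals with $\pi(S)+\Psi(S)\le2(1+\ln h)\LP$ can be found in polynomial time.
\end{lem}
\begin{proof}
We first express the fractional solution by rentals. For $e\in E$ and $u\in[0,1)$, split the set $\{t:x^t_e>u\}$ into maximal intervals. Let $y(e,I)$ be the measure of the set of $u$ for which $I$ is one of these intervals. Then $\sum_{I\ni t}y(e,I)=x^t_e$. For $s\ge2$, the rentals starting in stage $s$ have total weight $\delta_s$, and so do those ending in stage $s-1$. Hence the $y$-weighted price of all rentals is $\sum_tc^t\cdot x^t+2\sum_s\delta_s\le2\LP$.

Given $S$, let the \emph{gain} of a rental be the decrease of $\Psi$ caused by adding it. The gain of $(e,I)$ is the number of $s\in I$, $s\ge2$, such that $e\notin\cl(S_s\cup L(J_s))$. By~(\ref{span}), the $y$-weighted gain of all rentals is
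\[
\sum_{s=2}^Tx^s\big(E\setminus\cl(S_s\cup L(J_s))\big)\ge\Psi(S).
\]
Therefore, if $\Psi(S)>0$, some rental with positive gain has a ratio of price to gain of at most $2\LP/\Psi(S)$.

Start with $S=\emptyset$. Among the rentals with positive gain, repeatedly add one with the smallest ratio, as long as this ratio is at most~$1$. There are at most $|E|T^2$ rentals and at most $rT$ iterations. Let $\varphi(u)=\min\{1,2\LP/u\}$, which is nonincreasing. An iteration that lowers the potential from $p$ to $p'$ pays at most $(p-p')\varphi(p)\le\int_{p'}^p\varphi(u)\,du$. At termination $\Psi(S)\le2\LP$, so $\Psi(S)=\int_0^{\Psi(S)}\varphi(u)\,du$. By Lemma~\ref{lhier}, $\Psi(\emptyset)\le2h\cdot\LP$. Consequently
\[
\pi(S)+\Psi(S)\le\int_0^{2h\cdot\LP}\varphi(u)\,du=2(1+\ln h)\LP.\qedhere
\]
\end{proof}

We now turn the rentals into bases. Sort $E$ by nondecreasing total cost $c_{[1,T]}$, and call this the \emph{standard order}. For $A\subseteq E$ and a stage $t$, define an order $\sigma(A,t)$ of $E$ by listing the following groups, skipping elements that are already listed:
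\begin{enumerate}
\item the set $A$, in the standard order;
\item the sets $L(J)$ for the nodes $J\ni t$, from the root down to the leaf $[t,t]$, each in the standard order;
\item the remaining elements, by nondecreasing $c^t$, with ties broken by the standard order.
\end{enumerate}
The \emph{greedy basis} of an order is obtained by scanning it and keeping each element not spanned by its predecessors. Our solution takes $X_t$ to be the greedy basis of $\sigma(S_t,t)$, where $S$ comes from Lemma~\ref{lrent}. We need two facts about a greedy basis~$X$.
\begin{itemize}
\item[(G1)] If $A$ is an initial segment of the order, then $X\cap A$ depends only on the order on $A$, and $|X\setminus A|=\dfc(A)$.
\item[(G2)] Moving one element to another position changes $X$ by at most one exchange.
\end{itemize}
Fact (G1) is immediate. For (G2), let $Y$ be the independent set selected when the moved element $e$ is left out of the order. Wherever $e$ is inserted, the greedy basis is an $r$-element subset of $Y\cup\{e\}$, and this set has at most $r+1$ elements.

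\begin{lem}
\label{lexch}
For each $s\ge2$, $|X_s\setminus X_{s-1}|\le|S_s\triangle S_{s-1}|+\psi_s$.
\end{lem}
\begin{proof}
The order $\sigma(S_{s-1},s-1)$ becomes $\sigma(S_s,s-1)$ after the elements of $S_s\triangle S_{s-1}$ are moved one at a time. By (G2) this causes at most $|S_s\triangle S_{s-1}|$ exchanges. The node $J_s$ and its ancestors contain both $s-1$ and~$s$. So $\sigma(S_s,s-1)$ and $\sigma(S_s,s)$ have the common initial segment $S_s\cup L(J_s)$, ordered in the same way. By (G1), their greedy bases differ by at most $\psi_s$ exchanges.
\end{proof}

\begin{lem}
\label{lhold}
The holding cost satisfies
\[
\sum_{t=1}^Tc^t(X_t)\le\sum_{t=1}^Tc^t(S_t)+2\sum_{s=2}^T\big(|S_s\triangle S_{s-1}|+\psi_s\big)+2\LP.
\]
\end{lem}
\begin{proof}
The rented elements cost at most $\sum_tc^t(S_t)$. Call an element $e\in X_t\setminus S_t$ \emph{expensive} in stage $t$ if $c^t_e>1$, and \emph{cheap} in stage $t$ otherwise.

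For $u\ge0$, the set $S_t\cup\{e:c^t_e\le\max\{1,u\}\}$ is an initial segment of $\sigma(S_t,t)$. By (G1) and~(\ref{span}), the number of expensive elements with $c^t_e>u$ is at most $x^t(\{e:c^t_e>u\})$. Integrating over $u$ shows that the expensive elements of stage $t$ cost at most $c^t\cdot x^t$. Over all stages they cost at most $\LP$.

If $e$ is cheap in stage $t$, let its \emph{home} be the largest node $J\ni t$ with $e\in L(J)$. A \emph{run} of $e$ is a maximal interval of stages in which $e$ is cheap and has the same home. A run lies within its home, so holding $e$ during a run costs at most $\min\{1,c_{[1,T]}(e)\}$.

Consider the runs starting in stage~$1$. For $0\le u<1$, the set $S_1\cup\{e:c_{[1,T]}(e)\le u\}$ is an initial segment of $\sigma(S_1,1)$, by the choice of the standard order. Hence at most $x^1(\{e:c_{[1,T]}(e)>u\})$ of these runs cost more than~$u$. Integrating over $u\in[0,1)$ bounds their total cost by $\sum_ex^1_e\min\{1,c_{[1,T]}(e)\}$. By Lemma~\ref{llocal} this is at most $\LP$.

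Finally, suppose that a run of $e$ starts in a stage $s\ge2$. Then
\[
e\in X_s\setminus X_{s-1},\quad\text{or}\quad e\in S_{s-1}\setminus S_s,\quad\text{or}\quad e\in X_s\setminus(S_s\cup L(J_s)).
\]
Indeed, otherwise $e\in X_{s-1}\setminus S_{s-1}$ and $e\in L(J_s)$. Then $e$ is cheap in both stages $s-1$ and $s$, and its home in both is the same node, namely $J_s$ or an ancestor of $J_s$. By Lemma~\ref{lexch} and (G1), at most $2(|S_s\triangle S_{s-1}|+\psi_s)$ runs start in stage $s$. Each of them costs at most~$1$.
\end{proof}

Lemmas~\ref{lexch} and~\ref{lhold}, together with~(\ref{price}), bound the objective value of $X_1,\dots,X_T$ by $3(\pi(S)+\Psi(S))+2\LP$. Applying Lemma~\ref{lrent} yields our first main result.

\begin{thm}
\label{talg}
For every matroid, a deterministic polynomial time algorithm finds a solution to \MR{} of value at most
\[
(8+6\ln h)\,\LP,\qquad h=\min\{\log_2r+3,\ \lceil\log_2T\rceil\}.
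\]
In particular, \MR{} is approximable within $O(\log\log\min\{r,T\})$.
\end{thm}

\section{Hardness of the multistage recoverable problem}
\label{sec:hard}

Throughout this section $\theta=1$. We first observe that the tractability of the two-stage problem does not survive the addition of a third stage.

\begin{thm}
\label{tthree}
There is $\varepsilon'>0$ such that approximating \MR{} within $1+\varepsilon'$ is NP-hard for spanning trees and $T=3$.
\end{thm}
\begin{proof}
Let $M\subseteq\{1,\dots,p\}^3$ be a set of triples in which every value occurs in every coordinate at least once and at most three times. A matching is a set of triples no two of which agree in a coordinate. Petrank~\cite{P94} proved that, for some $\varepsilon\in(0,1)$, it is NP-hard to distinguish instances having a matching of size $p$ from those in which every matching has size at most $(1-\varepsilon)p$.

Create vertices $o$, $w_1,\dots,w_p$, and $v_m$ for $m\in M$. For each $m=(m_1,m_2,m_3)\in M$, add an edge $\{o,v_m\}$ of cost $2$ in all stages. For $t=1,2,3$, add a separate \emph{$t$-edge} $\{v_m,w_{m_t}\}$, of cost $0$ in stage $t$ and $13p$ in the other stages. The $t$-edges form $p$ disjoint stars. Given a matching of size $p$, let $X_t$ consist of all $t$-edges and the edges $\{o,v_m\}$ for the matched triples. This solution has value $6p+2|M|\le12p$.

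Conversely, take a solution of value less than $13p$, and let $Z_t=\{m:\{o,v_m\}\in X_t\}$. The tree $X_t$ joins $o$ to each of the $p$ stars, so $|Z_t|=p+z_t$ with $z_t\ge0$. Its other $|M|-z_t$ edges are $t$-edges, and none of these is used in another stage. The value is therefore at least $6p+2|M|+\xi$, where
\[
\xi=z_1+z_2+z_3+|Z_2\setminus Z_1|+|Z_3\setminus Z_2|.
\]
We have $|Z_1\cap Z_2\cap Z_3|\ge p-|Z_2\setminus Z_1|-|Z_3\setminus Z_2|$. Deleting $z_t$ suitable triples from $Z_t$ makes the $t$-th coordinates distinct. So there is a matching of size at least $p-\xi$. Any $\varepsilon'<\varepsilon/12$ now has the required property.
\end{proof}

This reduction spends exchanges on rebuilding the graph in every stage, which limits the gap it can produce. For a large gap, an acquired element must face many different covering constraints, while setting up these constraints must take few exchanges in total. The following structure makes this possible.

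A \emph{$q$-relay} consists of a finite set of \emph{runners} and a finite set of \emph{lanes}. Each runner is \emph{alive} during an interval of stages, and has $q$ pairwise disjoint subintervals of it, called its \emph{legs}. Each leg belongs to one lane. We require that:
\begin{itemize}
\item[(R1)] the legs of one runner belong to distinct lanes;
\item[(R2)] the legs belonging to a lane partition an interval, called the \emph{period} of the lane;
\item[(R3)] every leg contains a \emph{private stage}, in which no other runner with a leg in the same lane is alive.
\end{itemize}
Giving every leg its own lane satisfies these conditions trivially. The point is that $q$ times fewer lanes suffice.

\begin{lem}
\label{lrelay}
For every $q\ge1$ there is a $q$-relay with $N$ runners and at most $N$ lanes, in which $N$ and the number of stages are $2^{O(2^q)}$.
\end{lem}
\begin{proof}
Let $a_j=2^{j+1}-2$ for $j=0,\dots,q$. Thus $a_0=0$ and $a_j=2a_{j-1}+2$. Put $H=2^{q+2}$ and $D=6q\cdot4^{a_q+H}$. The runners are the $N=HD$ pairs of integers $(\ell,d)$ with $a_q<\ell\le a_q+H$ and $1\le d\le D$. Write $p_j(\ell)=4^{\ell-a_j}$. The runner $(\ell,d)$ is alive in the stages $t$ with $0\le d-t<4^\ell$, and its $j$-th leg is
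\[
\{t\,:\,p_j(\ell)\le d-t<p_{j-1}(\ell)\},\qquad j=1,\dots,q.
\]
For the moment we allow stages to be arbitrary integers. The size bounds hold because $a_q+H\le6\cdot2^q$.

Define the \emph{$j$-successor} of $(\ell,d)$ as
\[
(\ell',d')=\big(\ell-a_{j-1}-1,\ d+3p_j(\ell)\big),
\]
provided that this pair is a runner. The map is injective and decreases $\ell$, so it partitions the runners into paths. The $j$-th legs of the runners on one such path form a lane. Legs with different indices lie in different lanes, which gives (R1). The recurrence for $a_j$ implies
\begin{equation}
p_{j-1}(\ell')=4^{\ell-2a_{j-1}-1}=4p_j(\ell).
\label{four}
\end{equation}
Hence the $j$-th leg of the successor starts in stage $d'-4p_j(\ell)+1=d-p_j(\ell)+1$. This is the stage right after the $j$-th leg of $(\ell,d)$ ends, which gives (R2).

For (R3), let $p=p_{j-1}(\ell)$ and $t=d-p/2$. Since $p_j(\ell)\le p/16$, the stage $t$ lies in the $j$-th leg of $(\ell,d)$. By~(\ref{four}), the predecessor on the path, if there is one, is last alive in stage $d-3p/4<t$. Earlier runners on the path end even sooner. Every later runner on the path is last alive after stage $d$, and is alive for at most $4^{\ell-a_{j-1}-1}=p/4$ stages. It is therefore not yet alive in stage~$t$. So $t$ is private.

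It remains to count the lanes, by their last runners. If $(\ell,d)$ has no $j$-successor, then either $\ell$ is one of the lowest $a_{j-1}+1=2^j-1$ values, or $d>D-3\cdot4^{a_q+H}=D-D/(2q)$. The number of lanes is thus at most
\[
\sum_{j=1}^q\left(2^jD+\frac{HD}{2q}\right)\le2^{q+1}D+\frac{HD}{2}=N.\qedhere
\]
\end{proof}

We now embed set cover in a relay. Let $\mathcal F$ be a family of subsets covering a nonempty set $U$. Suppose that $\chi:U\to\mathbb Z_q$ is a coloring under which no member of $\mathcal F$ contains two points of the same color. Denote by $\tau$ the minimum size of a cover, and by $\tau^*$ the minimum weight of a fractional cover. Every member of $\mathcal F$ has at most $q$ points, so
\begin{equation}
|U|\le q\tau^*\le q\tau.
\label{small}
\end{equation}

Take the relay of Lemma~\ref{lrelay}. Renumber its stages as $1,\dots,T$, adding at least one initial stage in which no runner is alive. Index the legs of a runner by $\mathbb Z_q$, and let $g(v,j)$ be the lane of the $j$-th leg of the runner~$v$. Create a \emph{slot} $(g,u)$ for every lane $g$ and every $u\in U$. The ground set $E$ has elements of two kinds.
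\begin{itemize}
\item For every runner $v$, every $i\in\mathbb Z_q$ and every $F\in\mathcal F$, there is an element $(v,i,F)$. It is adjacent to the slots $\big(g(v,\chi(u)+i),u\big)$ for $u\in F$. It is \emph{available} while $v$ is alive.
\item Every slot $(g,u)$ has a \emph{spare} element, adjacent to this slot only. It is available outside the period of~$g$.
\end{itemize}
The bases are the subsets of $E$ that can be perfectly matched with the slots. They define a transversal matroid of rank $r\le N|U|$. An element costs $0$ in the stages in which it is available, and $Nq|\mathcal F|$ in the other stages. Let $\Opt$ be the optimal value of this instance of \MR.

\begin{lem}
\label{lred}
The constructed instance has the following properties:
\begin{itemize}
\item[(i)] from any solution of value $w$ one obtains a cover of size at most $w/(Nq)$ in polynomial time;
\item[(ii)] $\Opt\le2Nq\tau$, and this bound is met by a solution with zero holding cost;
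\item[(iii)] $\LP\le2Nq\tau^*$.
\end{itemize}
\end{lem}
\begin{proof}
(i) If an unavailable element is used, then $w\ge Nq|\mathcal F|$ and we return $\mathcal F$. Otherwise, fix $v$ and $i$, and let $\mathcal F_{v,i}$ consist of the sets $F$ for which $(v,i,F)$ is used in some stage. Take $u\in U$, put $j=\chi(u)+i$, and consider a private stage of the $j$-th leg of~$v$. By (R1) and (R3), the only available elements adjacent to the slot $(g(v,j),u)$ in that stage are the elements $(v,i,F)$ with $u\in F$. The basis must contain one of them. Hence $\mathcal F_{v,i}$ covers~$U$. No element $(v,i,F)$ is available in stage~$1$, so each used one accounts for an exchange. Thus $\sum_{v,i}|\mathcal F_{v,i}|\le w$, and we return the smallest of these $Nq$ covers.

(ii) and (iii) Let $y\in[0,1]^{\mathcal F}$ be a fractional cover of total weight $|y|$. Define $z^t\in\mathbb R^E$ to be $y_F$ on each available element $(v,i,F)$, $1$ on each available spare, and $0$ elsewhere. We claim that $z^t$ dominates a point of the base polytope~$P$.

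It suffices to find a fractional matching that saturates all slots and loads each element $e$ by at most $z^t_e$. If $t$ is outside the period of $g$, match $(g,u)$ with its spare. Otherwise, by (R2), $t$ lies in exactly one leg of $g$, say the $j$-th leg of~$v$. Saturate $(g,u)$ from the elements $(v,j-\chi(u),F)$ with $u\in F$, whose capacities sum to at least~$1$. An element $(v,i,F)$ serves at most one slot in this way. Indeed, $t$ lies in at most one leg of $v$, which determines $j$, and $F$ has at most one point of color $j-i$. This proves the claim.

All maximal vectors of the independence polytope that lie below a given nonnegative vector have the same sum of coordinates (see~\cite[Chapter~44]{S03}). Starting from $x^1=z^1$, we can therefore choose $x^t\in P$ with
\[
\min\{x^{t-1},z^t\}\le x^t\le z^t,\qquad t=2,\dots,T.
\]
If $y$ is integral, then each $x^t$ can be chosen integral, by extending an independent set to a basis inside a spanning set. The holding cost is zero, and no coordinate decreases while its element remains available. Hence the total increase is at most $y_F$ for an element $(v,i,F)$, and at most $1$ for a spare. By~(\ref{small}), the objective value is at most $Nq|y|+N|U|\le2Nq|y|$.
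\end{proof}

We use the following theorem of Chleb\'ik and Chleb\'ikov\'a~\cite{CC08}, which builds on work of Trevisan~\cite{T01}. There is a constant $C$ such that, for every sufficiently large $B$, it is NP-hard to approximate the minimum dominating set in graphs of maximum degree at most $B$ within $\ln B-C\ln\ln B$. This leads to our second main result.

\begin{thm}
\label{thard}
There is a constant $\gamma>0$ such that the following hold for transversal matroids.
\begin{itemize}
\item[(i)] For every sufficiently large fixed $T$, it is NP-hard to approximate \MR{} within $\gamma\ln\ln\ln T$. In particular, no constant ratio can be achieved for unbounded $T$, unless {\rm P}$=${\rm NP}.
\item[(ii)] There are instances with arbitrarily large $T$ for which $\Opt\ge\gamma\,(\ln\ln\ln\max\{r,T\})\,\LP$.
\end{itemize}
\end{thm}
\begin{proof}
(i) Given a graph of maximum degree at most $B$, let $U$ be its vertex set and $\mathcal F$ its family of closed neighborhoods. Greedy coloring with $q=B^2+1$ colors gives distinct colors to vertices at distance at most two, so it provides a valid~$\chi$. For fixed $B$ the relay has constant size, and the construction takes polynomial time. By Lemma~\ref{lred}, an $\alpha$-approximation for \MR{} gives a $2\alpha$-approximation for dominating set. The relay fits into $T$ stages for some $B=\Omega(\sqrt{\log\log T})$, and unused stages can be put at the beginning. Then $\ln B-C\ln\ln B=\Omega(\log\log\log T)$.

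(ii) We use the standard gap instance for set cover. Let $U$ be the set of nonzero vectors of $\mathbb F_2^b$, and let $\mathcal F$ consist of the sets $\{u:\langle a,u\rangle=1\}$ for $a\in U$. Every point lies in $2^{b-1}$ of these sets, so $\tau^*<2$. Any $b-1$ vectors are orthogonal to a common nonzero vector, so $\tau\ge b$. Take $q=|U|<2^b$ and a bijective coloring. Lemma~\ref{lred} gives $\Opt\ge Nqb$ and $\LP\le4Nq$, while $r$ and $T$ are $2^{O(2^q)}$.
\end{proof}

Charging for the first basis adds $r\le N|U|\le Nq\tau^*$ to all objective values. This only changes the factor $2$ in Lemma~\ref{lred} to $3$, so Theorem~\ref{thard} also holds for the objective of~\cite{GTW14}. The same is true of Theorem~\ref{tthree}, where $r\le4p$, and clearly of Theorem~\ref{talg}.

\section{The multistage recoverable robust problem}
\label{sec:rob}

Suppose now that the cost of $e$ in stage $t$ is only known to lie in an interval $[c^t_e,c^t_e+d^t_e]$ with nonnegative integer endpoints. An adversary picks the costs from these intervals stage by stage. The basis $X_t$ may depend on all costs revealed so far, and at most $k$ exchanges are allowed in total. We wish to minimize the worst-case holding cost. Denote the optimal value by $\Opt_k$. With two stages and known first stage costs, this is the recoverable robust problem under interval uncertainty solved in~\cite{HKZa}.

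As in the two-stage case, $\Opt_k$ equals the optimum of $\MR(k)$ for the costs $c^t+d^t$. The adversary can always play these costs, and a fixed sequence of bases costs no more under any other scenario. For $k=0$ it suffices to find a minimum basis for the summed costs, so let $k\ge1$. Put $\alpha=\lceil8+6\ln h\rceil=O(\log\log\min\{r,T\})$.

\begin{thm}
\label{trob}
For every matroid, one can find in polynomial time a sequence of bases with at most $2\alpha k$ exchanges and worst-case holding cost at most $3\alpha\Opt_k$. For transversal matroids, unless {\rm P}$=${\rm NP}, no polynomial time algorithm guarantees $O(k)$ exchanges together with any finite ratio for the holding cost.
\end{thm}
\begin{proof}
Apply Theorem~\ref{talg} to the costs $c^t+d^t$ with $\theta=\beta/k$. Do this for $\beta=1/(2\alpha)$, and for $\beta=1,2,4,\dots$ until $\beta$ exceeds the sum of all the costs. Among the solutions with at most $2\alpha k$ exchanges, return one with the least holding cost.

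For each $\beta$, the computed solution has penalized value at most $\alpha(\Opt_k+\beta)$. If $\Opt_k\ge1$, then some tested $\beta$ satisfies $\Opt_k\le\beta<2\Opt_k$. For this $\beta$ the holding cost is at most $3\alpha\Opt_k$, and there are at most $2\alpha\beta/\theta=2\alpha k$ exchanges. If $\Opt_k=0$, then $\beta=1/(2\alpha)$ gives a penalized value of at most $1/2$. The holding cost is an integer, so it is zero, and there are at most $\alpha k$ exchanges.

For the second statement, run the supposed algorithm on the instance of Lemma~\ref{lred}, with $d^t=0$ and $k=2Nqj$ for $j=1,\dots,|\mathcal F|$. For $j=\tau$ we have $\Opt_k=0$, so the algorithm returns a solution with zero holding cost and $O(Nq\tau)$ exchanges. Lemma~\ref{lred}(i) turns it into a cover of size $O(\tau)$, with a constant independent of $B$. For large $B$ this contradicts the hardness of dominating set.
\end{proof}

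\section{Conclusions}

We have studied what happens to the recoverable spanning tree and matroid basis problems when recovery can be repeated. Charging all exchanges equally lowers the achievable ratio from logarithmic to doubly logarithmic, but for general matroids it does not lower it to a constant. This settles the two questions about equal acquisition costs raised in~\cite{GTW14}.

The exact threshold remains open between $\log\log\log T$ and $\log\log T$. For spanning trees we have proved only APX-hardness, so a constant ratio is not excluded. The elements in our relay reduction are adjacent to many slots, whereas an edge has only two endpoints. It would also be interesting to treat a separate recovery bound in each stage, and budgeted uncertainty over several stages.

\end{document}
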